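\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathbf{K}}
\newcommand{\ls}{\operatorname{LS}(\K)}
\newcommand{\mn}{\mathfrak{C}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gs}{\operatorname{gS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rs}{{\restriction}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\nr}[1]{\lVert #1\rVert}

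\title[Lowering the Hanf number for stability]{Invariant types can lower the Hanf number for stability in AECs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C48. Secondary 03C45, 03C55, 03E35}
\keywords{Abstract elementary classes; first stability cardinal; order property; Hanf number; invariant types; Cohen forcing}

\begin{document}

\begin{abstract}
A stable tame abstract elementary class (AEC) with a monster model is known to be stable somewhere below $\beth_{(2^{\ls})^+}$. We prove it consistent, relative to large cardinals, that this bound drops to $\beth_2(\ls)$ for all such classes in which Galois types over $\ls^+$-saturated models have invariant extensions. These include the tame classes with a stable independence relation. An example in ZFC shows that $\beth_2(\ls)$ is optimal. In the same universe, without tameness and with a weaker extension property, the Hanf number for the order property is less than $\beth_2(\ls)$. The proofs rest on a symmetry principle in the style of Freiling, which holds after adding many Cohen subsets below a measurable cardinal.
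\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stable first-order theory $T$ is stable in $2^{|T|}$. Without compactness, the known bounds involve $h(\lambda):=\beth_{(2^\lambda)^+}$ instead. Shelah \cite{sh3} obtained such a bound for homogeneous structures. In \cite[Claim 4.6]{sh394} he observed that an abstract elementary class (AEC) $\K$ with orders of every length below $h(\ls)$ has orders of every length. Vasey \cite[Theorem 4.13]{vas16} proved that a stable $\ls$-tame AEC with amalgamation is stable in some cardinal below $h(\ls)$, and later asked for better information about the first stability cardinal \cite[Section 1.3]{vas18}. Leung \cite{leung} constructed stable AECs whose order lengths and first stability cardinals are cofinal in $h(\ls)$. His classes are built from iterated power sets and fail amalgamation. He asked whether amalgamation leads to smaller bounds.

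We show that, consistently, the bounds collapse to two exponentials once amalgams can be chosen invariantly. Say that $\K$ has \emph{invariant extensions at $\lambda$} if every Galois type of length $\lambda$ over a $\lambda^+$-saturated model $M$ has a global extension fixed by all automorphisms over $M$. Every elementary class has this property, because of coheirs. So does every AEC with a stable independence relation in the sense of Lieberman, Rosick\'y and Vasey \cite{lrv}, however large its local character cardinal may be. We also consider \emph{almost invariant extensions}, which may have up to $\nr{M}+2^\lambda$ conjugates (Definition \ref{defext}).

\begin{theorem}\label{main}
Assume GCH and that there is a proper class of measurable limits of measurable cardinals. There is a cardinal-preserving class forcing extension in which, for each infinite $\lambda$, there is $\kappa<\beth_2(\lambda)$ with the following property. Let $\K$ be an AEC with a monster model, $\ls\leq\lambda$, and almost invariant extensions at $\lambda$.
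\begin{enumerate}
\item If $\K$ has the $\lambda$-order property of length $\kappa$, then it has the $\lambda$-order property of every length.
\item If $\K$ is $\lambda$-tame and stable in some cardinal $\geq\lambda$, then it is stable in $\beth_3(\lambda)$.
\item If in (2) $\K$ has invariant extensions at $\lambda$, then it is stable in $\beth_2(\lambda)$.
\end{enumerate}
\end{theorem}

The bound in (3) is attained for every $\lambda$, provably in ZFC (Proposition \ref{example}). To our knowledge, no bound below $h(\lambda)$ was known to be consistent, even for tame classes with a stable independence relation. Theorem \ref{main} is not a full answer to Leung's question. It is a consistency result, and we do not know how to obtain it from amalgamation and tameness alone.

Here is the idea. An order $\langle a_i:i<\kappa\rangle$ in a model $M$ gives rise to limit types over $M$. Two limit types can be amalgamated in two ways, according to which limit is taken last, and the order tells the two amalgams apart. If there are no long orders, each of them should agree with the amalgam given by invariant extensions. To verify this, one has to take the second limit over a very long Morley sequence of the first type. A measure on $\kappa$ would allow that, but our $\kappa$ is below $\beth_2(\lambda)$. We use instead that a Morley sequence, after thinning, is described by only $\kappa$ many functions on $\kappa$. Cohen forcing then supplies two limits, each of which is generic for the functions attached to the other.

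Several ingredients are borrowed. Deriving symmetry from the absence of order goes back to Shelah \cite{sh90}; see \cite[Section 5]{bgkv} for AECs. Our symmetry principle is modelled on Freiling's axiom \cite{freiling}, and its proof combines the classical free pair argument with the standard lifting of elementary embeddings \cite{cummings}. Ultrapowers of Shelah's presentation of an AEC were used by Boney \cite{boney}. For the effect of Cohen forcing on Hanf numbers for the existence of models, see \cite{sh522}.

Section 2 fixes the terminology. Section 3 forces the symmetry principle and contains no model theory. The remaining arguments are carried out in ZFC. Section 4 uses the principle to stretch orders of length $\kappa$. Section 5 counts types when there is no such order. Section 6 gives the matching example and collects the conclusions.

\section{Preliminaries}

Background on AECs can be found in \cite{bal}. Outside Section 3, $\lambda$ is an infinite cardinal and $\K$ is an AEC in a language $L$ with $|L|\leq\ls\leq\lambda$. We assume that $\K$ has a \emph{monster model} $\mn$, that is, $\K$ has amalgamation, joint embedding and no maximal models. We write $\leq$ for $\leq_{\K}$. Unless otherwise stated, models are nonempty small $\leq$-substructures of $\mn$, so isomorphisms between them extend to automorphisms of $\mn$. The Galois type $\gtp(a/M)$ is the orbit of the tuple $a$ under $\Aut(\mn/M)$, and $\gtp(a)$ is its orbit under $\Aut(\mn)$. The set of types of length $\beta$ over $M$ is $\gs^\beta(M)$. Stability and tameness refer to types of single elements over models.

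We use two standard facts about saturation. Let $\nu\geq\lambda$. If $\mu=\mu^\nu$ is infinite, then every set of size at most $\mu$ lies in a $\nu^+$-saturated model of size $\mu$. If $N$ is $\nu^+$-saturated, $M\leq N$, $M\leq M'$ and $\nr{M'}\leq\nu$, then $M'$ embeds into $N$ over $M$.

\begin{definition}[{\cite[Definition 4.3]{sh394}}]
$\K$ has the \emph{$\lambda$-order property of length $\mu$} if there are $\lambda$-tuples $\langle a_i:i<\mu\rangle$ such that $\gtp(a_ia_j)\neq\gtp(a_la_k)$ whenever $i<j<\mu$ and $k<l<\mu$. It has the \emph{$\lambda$-order property} if this holds for every $\mu$.
\end{definition}

\begin{remark}\label{oprmk}
Equivalently, some $\Aut(\mn)$-invariant relation holds of $(a_i,a_j)$ and fails of $(a_j,a_i)$ whenever $i<j$. Tuples of any fixed nonzero length below $\lambda^+$ serve equally well, since coordinates can be rearranged and repeated.
\end{remark}

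\begin{fact}\label{opfact}\leavevmode
\begin{enumerate}
\item (\cite[Claim 4.6]{sh394}; see also \cite[Section 3]{leung}.) If $\K$ has the $\lambda$-order property of every length below $h(\lambda)$, then it has the $\lambda$-order property.
\item (\cite[Theorem 4.13]{vas16}.) If $\K$ is $\lambda$-tame and stable in some cardinal $\geq\lambda$, then it does not have the $\lambda$-order property.
\end{enumerate}
\end{fact}

We need Shelah's presentation theorem in the following form; see \cite[Theorem 4.15]{bal} and its proof. The $L$-reduct of a structure $M^*$ is denoted by $M$.

\begin{fact}\label{pres}
There are a language $L^*\supseteq L$ of size $\lambda$ and an isomorphism-closed class $K^*$ of $L^*$-structures such that:
\begin{enumerate}
\item the members of $\K$ are exactly the $L$-reducts of members of $K^*$;
\item an $L^*$-structure is in $K^*$ iff all its finitely generated substructures are;
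\item if $M^*\subseteq N^*\in K^*$, then $M\leq N$;
\item if $M^*\in K^*$ and $M\leq N$, then $N$ has an expansion $N^*\in K^*$ with $M^*\subseteq N^*$.
\end{enumerate}
\end{fact}

Recall that the new function symbols enumerate, for each finite set $u$, a model $M_u\supseteq u$ of size at most $\lambda$, in such a way that $M_u\leq M_v$ for $u\subseteq v$. For (4), one keeps the given $M_u$ for $u\subseteq M$ and chooses the others by induction on $|u|$.

By (2) and (3), if $N^*\in K^*$ and $N\leq\mn$, then every subset of $N$ generates a substructure of $N^*$ whose reduct is a model. Hence \emph{tuples in such structures that have the same quantifier-free $L^*$-type have the same Galois type}.

\begin{definition}
A \emph{global type} $\pp$ assigns to each model $N$ a type $\pp\rs N\in\gs^\lambda(N)$, compatibly with restrictions. An automorphism $f$ of $\mn$ acts by $f(\pp)\rs f[N]=f(\pp\rs N)$. The \emph{conjugates of $\pp$ over $M$} are the $f(\pp)$ with $f\in\Aut(\mn/M)$, and $\pp$ is \emph{$M$-invariant} if it is its only conjugate over $M$. For a tuple $b$, put
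\[
\pp(b):=\gtp(bx),\quad\text{where $x$ realizes $\pp\rs N$ for some model $N$ containing $b$.}
\]
\end{definition}

The value $\pp(b)$ does not depend on $N$ or $x$, and $f(\pp)(f(b))=\pp(b)$. So if $\pp$ is $M$-invariant, then $\pp(b)$ depends only on $\gtp(b/M)$.

\begin{definition}\label{defext}\leavevmode
\begin{enumerate}
\item $\K$ has \emph{invariant extensions at $\lambda$} if for each $\lambda^+$-saturated $M$, each $p\in\gs^\lambda(M)$ extends to an $M$-invariant global type.
\item $\K$ has \emph{almost invariant extensions at $\lambda$} if each such $p$ extends to a global type which has at most $\nr{M}+2^\lambda$ conjugates over $M$ and is invariant over some model of size at most $\nr{M}+2^\lambda$.
\end{enumerate}
\end{definition}

\begin{remark}\label{indrmk}
Suppose $\K$ has a notion ``$q\in\gs^\lambda(N)$ does not fork over $M$'', defined for $\lambda^+$-saturated $M\leq N$, which is preserved by automorphisms and by restricting $q$ to intermediate models. Suppose also that each $p\in\gs^\lambda(M)$ has exactly one nonforking extension to each $N\geq M$. These extensions cohere and are permuted by $\Aut(\mn/M)$, so $\K$ has invariant extensions at $\lambda$. A stable independence relation induces such a notion, and it also implies stability in arbitrarily large cardinals \cite[Section 8]{lrv}.
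\end{remark}

\section{A symmetry principle}

\begin{definition}
Let $\tau$ and $\kappa$ be infinite cardinals.
\begin{enumerate}
\item A \emph{limit} of $F\subseteq{}^\kappa\tau$ is a map $z:F\to\tau$ such that for each finite $F_0\subseteq F$, the set $\{i<\kappa:f(i)=z(f)\text{ for all }f\in F_0\}$ is unbounded in $\kappa$.
\item $\Sym(\kappa,\tau)$ is the following statement. Let $F\subseteq{}^\kappa\tau$ have size at most $\kappa$. Suppose that each limit $z$ of $F$ is assigned a set $F_z$ of size at most $\kappa$ with $F\subseteq F_z\subseteq{}^\kappa\tau$. Then $F$ has limits $z,w$ such that $z$ extends to a limit of $F_w$ and $w$ extends to a limit of $F_z$.
\end{enumerate}
\end{definition}

If $\kappa>\tau$ is measurable, the principle holds with $z=w$. We need it when $\kappa<2^\tau$.

\begin{theorem}\label{forcing}
Assume GCH and that there is a proper class of measurable limits of measurable cardinals. There is a cardinal-preserving class forcing extension in which there is a proper class of measurable cardinals and, for each infinite $\lambda$, there is $\kappa$ such that
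\[
\kappa^\lambda=\kappa,\qquad 2^\kappa=\beth_2(\lambda),\qquad\text{and}\qquad\Sym(\kappa,2^\lambda)\text{ holds.}
\]
\end{theorem}

We first treat a single step of the forcing.

\begin{lemma}\label{onestep}
In $V$, let $\tau=\tau^{<\tau}$ be uncountable, let $\kappa>\tau$ be measurable and let $\theta=(2^\kappa)^+$. For a set $X$, let $\PP_X$ be the poset of partial functions $X\to2$ of size less than $\tau$. Let $G$ be $\PP_\theta$-generic over $V$. Suppose $W$ is a forcing extension of $V[G]$ that satisfies ZFC, has the same cardinals as $V$, and has the same $\kappa$-sequences of ordinals as $V[G]$. Then $\Sym(\kappa,\tau)$ holds in $W$.
\end{lemma}

\begin{proof}
Call $T\subseteq\theta$ a \emph{support} if $T\in V$ and $|T|=\kappa$, and write $G_T=G\cap\PP_T$. In $W$, any set of at most $\kappa$ functions from $\kappa$ to $\tau$ is coded by a subset of $\kappa$, which lies in $V[G]$. As $\PP_\theta$ is $\tau^+$-cc, the set belongs to $V[G_T]$ for some support $T$.

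\emph{Constructing limits.} Let $j:V\to V'$ be the ultrapower by a normal measure on $\kappa$, and let $T$ be a support. Then $|j(T)|\leq2^\kappa$ in $V$. Also $j(\PP_T)=\PP_{j(T)}$, because $V'$ is closed under $\kappa$-sequences. Call $e:j(T)\to\theta$ \emph{admissible} if $e\in V$, $e$ is injective, and $e(j(\alpha))=\alpha$ for $\alpha\in T$. For such $e$, the filter
\[
G^e=\{q\in\PP_{j(T)}:q\circ e^{-1}\in G\}
\]
is generic over $V$, hence over $V'$. If $p\in G_T$, then $j(p)=p\circ j^{-1}$ since $|p|<\kappa$, and so $j(p)\in G^e$. Therefore $j$ lifts, inside $V[G]$, to an elementary embedding
\[
j_e:V[G_T]\to V'[G^e],\qquad j_e(\dot x^{G_T})=j(\dot x)^{G^e}.
\]
For $f:\kappa\to\tau$ in $V[G_T]$, put $z_e(f)=j_e(f)(\kappa)$. This ordinal is below $j(\tau)=\tau$. Given finitely many such $f$, the set $A$ of all $i<\kappa$ at which each of them takes the value $z_e(f)$ lies in $V[G_T]$, and $\kappa\in j_e(A)$. So $A$ is unbounded. Thus $z_e$ is a limit of ${}^\kappa\tau\cap V[G_T]$.

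If $T\subseteq T'$ are supports and $e\subseteq e'$ are admissible maps on $j(T)$ and $j(T')$, then $G^{e'}\cap\PP_{j(T)}=G^e$. Hence $j_{e'}$ extends $j_e$, and $z_{e'}$ extends $z_e$.

\emph{Finding a symmetric pair.} Let $F$ and $z\mapsto F_z$ be given in $W$. Fix a support $S$ with $F\subseteq V[G_S]$. In $V$ we have $\kappa^{++}\leq\theta$. So in $V$ we can choose pairwise disjoint sets $B_\xi\subseteq\theta\setminus S$ of size $2^\kappa$ and admissible maps $e_\xi:j(S)\to S\cup B_\xi$, for $\xi<\kappa^{++}$. Each $z_\xi:=z_{e_\xi}\rs F$ is a limit of $F$.

In $W$, choose supports $T_\xi\supseteq S$ with $F_{z_\xi}\subseteq V[G_{T_\xi}]$. The sets $D_\xi=\{\zeta:B_\zeta\cap T_\xi\neq\emptyset\}$ have size at most $\kappa$. Pick $\zeta<\kappa^{++}$ outside $\bigcup_{\xi<\kappa^+}D_\xi$, and then pick $\xi<\kappa^+$ outside $D_\zeta$. Now
\[
B_\zeta\cap T_\xi=\emptyset=B_\xi\cap T_\zeta.
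\]
If $\alpha\in T_\xi\setminus S$, then $j(\alpha)$ is not in the domain of $e_\zeta$ and $\alpha$ is not in its range. Working in $V$, extend $e_\zeta$ by sending each such $j(\alpha)$ to $\alpha$. Then send the at most $2^\kappa$ remaining points of $j(T_\xi)$ injectively into $\theta\setminus(T_\xi\cup B_\zeta)$. The resulting map $e$ is admissible on $j(T_\xi)$, and $z_e\rs F_{z_\xi}$ is a limit of $F_{z_\xi}$ extending $z_\zeta$. In the same way, $z_\xi$ extends to a limit of $F_{z_\zeta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forcing}]
Let $\tau_0=\aleph_1$. Given $\tau_\xi$, let $\kappa_\xi$ be the least measurable cardinal above it, and let $\tau_{\xi+1}=\kappa_\xi^{++}$. For limit $\delta$, let $\tau_\delta=(\sup_{\xi<\delta}\tau_\xi)^+$. Force with the Easton support iteration which adds $\tau_{\xi+1}$ Cohen subsets of $\tau_\xi$ at stage $\tau_\xi$ and is trivial at all other stages. Let $W$ be the extension, $\QQ_\xi$ the iteration below stage $\tau_\xi$, and $W_\xi$ the extension by $\QQ_\xi$. We use the standard factorization and lifting lemmas for such iterations, from \cite{cummings} and \cite[Chapter 21]{jech}. In particular $W$ satisfies ZFC, and the rest of the iteration after $\QQ_\xi$ is $(<\tau_\xi)$-closed in $W_\xi$.

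By induction, $\QQ_\xi$ has a dense subset of size at most $\tau_\xi$, preserves cardinals and cofinalities, and forces $\tau_\xi^{<\tau_\xi}=\tau_\xi$. It follows that GCH holds in $W_\xi$ from $\tau_\xi$ on. The successor step is the usual computation for Cohen forcing, which gives
\[
2^\mu=\tau_{\xi+1}\quad\text{for }\tau_\xi\leq\mu<\tau_{\xi+1}.
\]
At a limit $\delta$, let $\mu=\sup_{\xi<\delta}\tau_\xi$. Factoring at the stages $\xi<\delta$ shows that cofinalities up to $\mu$ are preserved and that $\mu$ remains a strong limit. If $\mu$ is inaccessible, $\QQ_\delta$ has a dense subset of size $\mu$ and we are done. If $\mu$ is singular, it has a dense subset of size at most $\mu^+$, and each sequence of ordinals of length less than $\mu$ in $W_\delta$ belongs to an earlier $W_\xi$, with $\xi$ depending only on the length. So $\mu^+$ is preserved and $2^\mu=\mu^{\operatorname{cf}\mu}=\mu^+$ in $W_\delta$.

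Given $\lambda$, let $\xi$ be least with $\lambda<\tau_\xi$, and put $\kappa=\kappa_\xi$. By the above, $W$ satisfies $2^\lambda=\tau_\xi$ and $\beth_2(\lambda)=\tau_{\xi+1}=2^\kappa$. In $W_\xi$, the cardinal $\kappa$ is measurable by the L\'evy--Solovay theorem, and $(2^\kappa)^+=\tau_{\xi+1}$. The later forcing adds no $\lambda$-sequences, so $\kappa^\lambda=\kappa$ in $W$. Lemma \ref{onestep}, applied over $W_\xi$, gives $\Sym(\kappa,2^\lambda)$ in $W$.

Finally, let $\rho$ be a measurable limit of measurables in $V$. Then $\tau_\rho=\rho^+$, so the iteration is trivial at stage $\rho$, and $\QQ_\rho\subseteq V_\rho$ is $\rho$-cc. Let $H$ be its generic and $j:V\to V'$ a normal ultrapower at $\rho$. We have $j(\QQ_\rho)\cong\QQ_\rho*\dot{\mathbb R}$, where $\mathbb R$ is $(<\rho^+)$-closed in $V'[H]$. In $V[H]$, the model $V'[H]$ is closed under $\rho$-sequences and contains at most $|j(\rho^+)|=\rho^+$ dense subsets of $\mathbb R$. So $V[H]$ contains an $\mathbb R$-generic filter over $V'[H]$, and $j$ lifts. Thus $\rho$ is measurable in $W_\rho=V[H]$. The rest of the iteration adds no $\rho$-sequences, so $\rho$ is measurable in $W$.
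\end{proof}

\begin{remark}
For a single $\lambda$, GCH and two measurable cardinals $\rho>\kappa>\lambda$ are enough for all our applications: add $\kappa^{++}$ Cohen subsets of $\lambda^+$.
\end{remark}

\section{Upper bound for the order property}

Tameness is not used in this section.

\begin{theorem}\label{order}
Suppose that $\kappa=\kappa^\lambda$ is infinite, $\Sym(\kappa,2^\lambda)$ holds, and there is a measurable cardinal $\rho>\kappa$. Let $\K$ have almost invariant extensions at $\lambda$. If $\K$ has the $\lambda$-order property of length $\kappa$, then it has the $\lambda$-order property.
\end{theorem}

The proof follows Lemma \ref{key}. Since $\rho>h(\lambda)$, Fact \ref{opfact}(1) allows us to assume, for a contradiction, that
\begin{equation}\label{noorder}
\K\text{ does not have the $\lambda$-order property of length }\rho.
\end{equation}
Let $\langle a_i:i<\kappa\rangle$ witness the $\lambda$-order property of length $\kappa$, and put $R=\{\gtp(a_ia_j):i<j<\kappa\}$. For all $\lambda$-tuples $x,y$,
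\begin{equation}\label{asym}
\gtp(xy)\in R\ \Longrightarrow\ \gtp(yx)\notin R.
\end{equation}
Fix a $\lambda^+$-saturated model $M$ of size $\kappa$ containing every $a_i$, and an expansion $M^*\in K^*$. There are at most $2^\lambda$ quantifier-free $L^*$-types of length less than $\lambda^+$. We identify them with distinct ordinals below $2^\lambda$. If $M^*\subseteq E^*\in K^*$ and $c$ is a tuple from $E$ of length less than $\lambda^+$, define $f_c:\kappa\to2^\lambda$ by
\[
f_c(i)=\text{the quantifier-free type of $a_ic$ in $E^*$}.
\]
When $c$ is from $M$, this does not depend on $E^*$. Let $F$ be the set of the $f_c$ with $c$ from $M$. Then $|F|\leq\kappa^\lambda=\kappa$.

\begin{lemma}\label{realize}
Let $M^*\subseteq E^*\in K^*$ with $E\leq\mn$. Let $\mathcal C$ be a set of tuples from $E$ of length less than $\lambda^+$, closed under finite concatenation, whose entries generate $E^*$. Let $z$ be a limit of $\{f_c:c\in\mathcal C\}$. Then there are $P^*\in K^*$, with $E^*\subseteq P^*$ and $P\leq\mn$, and a $\lambda$-tuple $y$ from $P$ such that for all $c\in\mathcal C$:
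\begin{enumerate}
\item the quantifier-free type of $yc$ in $P^*$ is $z(f_c)$;
\item $\gtp(yc)=\gtp(a_ic)$ for unboundedly many $i<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be an ultrafilter on $\kappa$ containing the sets $A_c=\{i:f_c(i)=z(f_c)\}$ for $c\in\mathcal C$. Embed $E^*$ diagonally in its ultrapower by $U$. Let $y$ be the tuple represented coordinatewise by $\langle a_i:i<\kappa\rangle$, and let $P^*$ be the substructure generated by $E$ and $y$. \L o\'s's theorem gives (1).

Each finitely generated substructure of $P^*$ lies in the substructure generated by $yc$ for some $c\in\mathcal C$. For $i\in A_c$, the latter is isomorphic to the substructure of $E^*$ generated by $a_ic$. By Fact \ref{pres}, $P^*\in K^*$ and $E\leq P$. After moving $P^*$ by an isomorphism over $E$, we have $P\leq\mn$. For $i\in A_c$, the tuples $yc$ and $a_ic$ have the same quantifier-free $L^*$-type, and so the same Galois type. This gives (2).
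\end{proof}

For a limit $z$ of $F$, apply the lemma with $E^*=M^*$ and with $\mathcal C$ the set of all tuples from $M$ of length less than $\lambda^+$. Put $p_z=\gtp(y/M)$. Any tuple that satisfies (1) for these $c$, in any $P^*\in K^*$ with $M^*\subseteq P^*$ and $P\leq\mn$, has the same quantifier-free type over $M$ as $y$. It therefore realizes $p_z$. By (2), for each $i$ there is $k>i$ with $\gtp(ya_i)=\gtp(a_ka_i)$. Hence
\begin{equation}\label{above}
\gtp(a_ix)\in R\quad\text{whenever $i<\kappa$ and $x$ realizes $p_z$.}
\end{equation}

The next lemma says that a tuple cannot disagree with an invariant type along the whole of a long Morley sequence.

\begin{lemma}\label{morley}
Let $\pp$ be an $M'$-invariant global type. Let $\langle E_\alpha:\alpha<\rho\rangle$ be an increasing continuous chain of models with $E_0=M'$, and let $x_\alpha$ be a tuple from $E_{\alpha+1}$ realizing $\pp\rs E_\alpha$. If $\gtp(yx_\alpha)\in R$ for all $\alpha<\rho$, then $\pp(y)\in R$.
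\end{lemma}

\begin{proof}
Suppose $\pp(y)\notin R$. We build tuples $y_\alpha$ and an increasing continuous sequence of $\K$-embeddings $g_\alpha:E_\alpha\to\mn$, for $\alpha<\rho$. Let $g_0$ be the identity on $M'$, and take unions at limits. Write $x'_\alpha=g_{\alpha+1}(x_\alpha)$.

Given $g_\alpha$, extend it to $g\in\Aut(\mn/M')$ and put $y_\alpha=g(y)$. For $\gamma<\alpha$ we have $x'_\gamma=g(x_\gamma)$, so
\[
\gtp(y_\alpha x'_\gamma)=\gtp(yx_\gamma)\in R.
\]
Take a model $N\geq g[E_\alpha]$ containing $y_\gamma$ for all $\gamma\leq\alpha$, and let $x'$ realize $\pp\rs N$. By invariance, $g(x_\alpha)$ realizes $\pp\rs g[E_\alpha]$, as does $x'$. So some $k\in\Aut(\mn/g[E_\alpha])$ sends $g(x_\alpha)$ to $x'$. Let $g_{\alpha+1}=(k\circ g)\rs E_{\alpha+1}$. This extends $g_\alpha$, and $x'_\alpha=x'$. Each $y_\gamma$ has the same type over $M'$ as $y$, so for $\gamma<\alpha$,
\[
\gtp(y_\gamma x'_\alpha)=\pp(y_\gamma)=\pp(y)\notin R.
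\]
By Remark \ref{oprmk}, the sequence $\langle x'_\alpha y_\alpha:\alpha<\rho\rangle$ contradicts \eqref{noorder}.
\end{proof}

We now describe a Morley sequence of length $\rho$ by $\kappa$ many functions.

\begin{lemma}\label{key}
For each limit $z$ of $F$, there are a global extension $\pp_z$ of $p_z$ and a set $F_z\supseteq F$ of at most $\kappa$ functions from $\kappa$ to $2^\lambda$ with the following property. If a limit $w$ of $F$ extends to a limit of $F_z$, then $\pp_z(y)\in R$ for every $y$ realizing $p_w$.
\end{lemma}

\begin{proof}
Note that $\nr{M}+2^\lambda=\kappa$. Choose a global extension $\pp_z$ of $p_z$ as in Definition \ref{defext}(2). List its conjugates over $M$ as $\langle\pp^s:s<\kappa\rangle$, allowing repetitions. Each of them extends $p_z$ and is invariant over a model of size at most $\kappa$. So all of them are invariant over a single $M'\geq M$ of size $\kappa$.

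Using Fact \ref{pres}(4), build an increasing continuous chain $\langle N^*_\alpha:\alpha\leq\rho\rangle$ in $K^*$ such that $M^*\subseteq N^*_0$, $N_0=M'$, each $N_\alpha\leq\mn$, and $N_{\alpha+1}$ contains a realization $x^s_\alpha$ of $\pp^s\rs N_\alpha$ for every $s<\kappa$. Let $\bar x_\alpha=\langle x^s_\alpha:s<\kappa\rangle$. Colour $\alpha_1<\dots<\alpha_n<\rho$ by the quantifier-free type of $\bar x_{\alpha_1}\dots\bar x_{\alpha_n}$ over $M'$ in $N^*_\rho$. There are at most $2^\kappa<\rho$ colours. By Rowbottom's theorem \cite[Theorem 10.22]{jech}, there is a homogeneous set of size $\rho$. Passing to it and reindexing, we may assume that $\langle\bar x_\alpha:\alpha<\rho\rangle$ is quantifier-free indiscernible over $M'$.

For $\alpha\leq\rho$, let $E^*_\alpha$ be the substructure of $N^*_\rho$ generated by $M'$ and the $\bar x_\gamma$ with $\gamma<\alpha$. The models $E_\alpha$ form an increasing continuous chain with $E_0=M'$. For $\alpha<\rho$, $E_\alpha$ is a $\leq$-substructure of the model over which $\bar x_\alpha$ was chosen. So $x^s_\alpha$ realizes $\pp^s\rs E_\alpha$.

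Let $\mathcal C$ consist of the tuples of length less than $\lambda^+$ whose entries come from $M'$ and finitely many $\bar x_\alpha$. Put $F_z=\{f_c:c\in\mathcal C\}$, computed in $E^*_\rho$. Clearly $F\subseteq F_z$. Every $a_i$ lies in $M'$. So by indiscernibility, $f_c$ is unchanged when the blocks $\bar x_{\alpha_0},\dots,\bar x_{\alpha_{n-1}}$ occurring in $c$, listed in increasing order, are replaced by $\bar x_0,\dots,\bar x_{n-1}$. Hence $|F_z|\leq\kappa^\lambda=\kappa$.

Suppose $w$ extends to a limit $w'$ of $F_z$. Lemma \ref{realize}, applied to $E^*_\rho$, $\mathcal C$ and $w'$, gives a tuple $y^*$. It realizes $p_w$, because $w'$ extends $w$. For each $s$ and $\alpha$ there is $i$ with $\gtp(y^*x^s_\alpha)=\gtp(a_ix^s_\alpha)$, and this type is in $R$ by \eqref{above}. By Lemma \ref{morley}, $\pp^s(y^*)\in R$ for every $s<\kappa$.

Finally, let $y$ be any realization of $p_w$, and take $g\in\Aut(\mn/M)$ with $g(y)=y^*$. Then $g(\pp_z)=\pp^s$ for some $s$, and $\pp_z(y)=\pp^s(y^*)\in R$.
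\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Apply $\Sym(\kappa,2^\lambda)$ to $F$ and the assignment $z\mapsto F_z$ of Lemma \ref{key}. We obtain limits $z,w$ of $F$ such that $\pp_z(y)\in R$ for all $y$ realizing $p_w$, and $\pp_w(x)\in R$ for all $x$ realizing $p_z$.

Build an increasing continuous chain $\langle N_\alpha:\alpha<\rho\rangle$ with $N_0=M$, where $N_{\alpha+1}$ contains a realization $x_\alpha$ of $\pp_z\rs N_\alpha$ and a realization $y_\alpha$ of $\pp_w\rs N_\alpha$. For $\gamma<\alpha$,
\[
\gtp(y_\gamma x_\alpha)=\pp_z(y_\gamma)\in R\qquad\text{and}\qquad\gtp(x_\gamma y_\alpha)=\pp_w(x_\gamma)\in R.
\]
By \eqref{asym}, the second statement gives $\gtp(y_\alpha x_\gamma)\notin R$. By Remark \ref{oprmk}, the sequence $\langle x_\alpha y_\alpha:\alpha<\rho\rangle$ contradicts \eqref{noorder}.
\end{proof}

\section{Upper bound for the first stability cardinal}

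Item (1) of the next theorem is a form of Shelah's stability theorem, presented for AECs in \cite[Section 6]{leung}. We include its short proof because the argument is also needed for item (2), where invariant extensions save one exponential.

\begin{theorem}\label{count}
Let $\kappa=\kappa^\lambda$ and $\mu=\mu^\kappa$ be infinite. Suppose that $\K$ is $\lambda$-tame and does not have the $\lambda$-order property of length $\kappa$.
\begin{enumerate}
\item If $\mu\geq2^{2^\kappa}$, then $\K$ is stable in $\mu$.
\item If $\K$ has invariant extensions at $\lambda$, then $\K$ is stable in $\mu$.
\end{enumerate}
\end{theorem}

We prove this through two lemmas. In both, the hypotheses of the theorem are in force, $N$ is $\kappa^+$-saturated, and $p=\gtp(a/N)$ is the type of an element. For $M\leq N$, say that $p$ \emph{splits} over $M$ if there are $\lambda$-tuples $b,c$ from $N$ with $\gtp(b/M)=\gtp(c/M)$ and $\gtp(ab)\neq\gtp(ac)$. If $p$ does not split over $M$, then it does not split over any larger submodel of $N$.

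\begin{lemma}\label{local}
There is a $\lambda^+$-saturated $M\leq N$ of size $\kappa$ over which $p$ does not split.
\end{lemma}

\begin{proof}
Every submodel of $N$ of size $\kappa$ is contained in a $\lambda^+$-saturated submodel of $N$ of the same size. So if the lemma fails, $p$ splits over every submodel of size $\kappa$. Build an increasing continuous chain $\langle M_i:i<\kappa\rangle$ of such submodels as follows. Let $b_i,c_i$ witness splitting over $M_i$, let $a_i\in N$ realize $p\rs M_i$, and let $M_{i+1}$ contain $a_ib_ic_i$. For $i<j$ we have $a_i\in M_j$, so $\gtp(a_ib_j)=\gtp(a_ic_j)$. On the other hand,
\[
\gtp(a_jb_i)=\gtp(ab_i)\neq\gtp(ac_i)=\gtp(a_jc_i).
\]
Thus $\langle a_ib_ic_i:i<\kappa\rangle$ gives the $\lambda$-order property of length $\kappa$, a contradiction.
\end{proof}

\begin{lemma}\label{commute}
Suppose $M\leq N$ has size $\kappa$ and $p$ does not split over $M$. Let $b$ be a $\lambda$-tuple from $N$, and let $\qq$ be an $M$-invariant global extension of $\gtp(b/M)$. Then $\gtp(ab)=\qq(a)$.
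\end{lemma}

\begin{proof}
Build an increasing continuous chain $\langle M_i:i<\kappa\rangle$ of submodels of $N$ of size $\kappa$, with $M_0=M$, such that $M_{i+1}$ contains a realization $a_i$ of $p\rs M_i$ and a realization $b_i$ of $\qq\rs M_i$. Let $i<j$. Nonsplitting gives $\gtp(a_jb_i)=\gtp(ab_i)=\gtp(ab)$. Invariance gives $\gtp(a_ib_j)=\qq(a_i)=\qq(a)$. If these two types were different, $\langle a_ib_i:i<\kappa\rangle$ would give the $\lambda$-order property of length $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
It is enough to count the types over a $\kappa^+$-saturated model $N$ of size $\mu$. It has at most $\mu^\kappa=\mu$ submodels of size $\kappa$. By Lemma \ref{local}, we may fix a $\lambda^+$-saturated $M\leq N$ of size $\kappa$ and count only the types $p=\gtp(a/N)$ that do not split over $M$. By $\lambda$-tameness, $p$ is determined by the map $b\mapsto\gtp(ab)$ on the $\lambda$-tuples from $N$.

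For (1), this map factors through $b\mapsto\gtp(b/M)$. Since $|\gs^\lambda(M)|\leq2^\kappa$ and there are at most $2^\lambda$ possible values, there are at most $2^{2^\kappa}\leq\mu$ such maps.

For (2), fix for each $b$ an $M$-invariant global extension $\qq_b$ of $\gtp(b/M)$. By Lemma \ref{commute}, $\gtp(ab)=\qq_b(a)$, and the right side depends only on $b$ and $p\rs M$. So $p$ is determined by $p\rs M$, for which there are at most $2^\kappa\leq\mu$ choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Work in the extension given by Theorem \ref{forcing}, and let $\kappa$ be the cardinal it provides for $\lambda$. Then $\kappa<2^\kappa=\beth_2(\lambda)$, and there is a measurable cardinal above $\kappa$. Item (1) is Theorem \ref{order}. Under the hypotheses of (2), Fact \ref{opfact}(2) and item (1) show that $\K$ does not have the $\lambda$-order property of length $\kappa$. Now Theorem \ref{count}(1) with $\mu=2^{2^\kappa}=\beth_3(\lambda)$ gives (2), and Theorem \ref{count}(2) with $\mu=2^\kappa=\beth_2(\lambda)$ gives (3).
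\end{proof}

\section{Lower bound for the first stability cardinal}

The first-order bound $2^{|T|}$ does not extend to our classes. The example is the familiar one of refining equivalence relations, with $2^\lambda$ relations coded by $\lambda$ predicates. The coding is that of \cite[VII Theorem 5.5]{sh90}, also used in \cite[Section 4]{leung}.

\begin{proposition}\label{example}
For each infinite $\lambda$, there is a $\lambda$-tame AEC $\K$ with a monster model, $\ls=\lambda$ and invariant extensions at $\lambda$, whose first stability cardinal $\geq\lambda$ is $\beth_2(\lambda)$.
\end{proposition}

\begin{proof}
Let $\tau=2^\lambda$. A \emph{space} is a nonempty set $X$ with a symmetric map $d:X^2\to\tau+1$ such that $d(x,y)=\tau$ iff $x=y$, and
\[
d(x,z)\geq\min\{d(x,y),d(y,z)\}.
\]
Fix distinct sets $S_\gamma\subseteq\lambda$ for $\gamma\leq\tau$. View a space as a structure with binary predicates $P_i$ for $i<\lambda$, where $P_i(x,y)$ holds iff $i\in S_{d(x,y)}$. The spaces, ordered by substructure, form an AEC $\K$ with $\ls=\lambda$. Taking disjoint unions, with $d=0$ between the two parts, gives joint embedding and no maximal models.

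\emph{Amalgamation.} Let $X$ and $Y$ be spaces that intersect in a common subspace $M$. For $x\in X$ and $y\in Y$, put
\begin{equation}\label{amalgam}
d(x,y)=\sup_{m\in M}\min\{d(x,m),d(m,y)\}.
\end{equation}
This agrees with the given value when $x$ or $y$ is in $M$. For $x,x'\in X$, $y\in Y$ and $m,m'\in M$, we have
\begin{align*}
\min\{d(x,x'),d(x',m),d(m,y)\}&\leq d(x,y),\\
\min\{d(x,m),d(m,y),d(y,m'),d(m',x')\}&\leq d(x,x').
\end{align*}
Taking suprema over $m,m'$, and then exchanging the roles of $X$ and $Y$, gives the required inequality for all triples in $X\cup Y$. Identifying the points with $d(x,y)=\tau$ produces an amalgam.

Every nonempty subset of a space is a space. So $\gtp(a/M)$ is determined by the values of $d$ on $M$ and the entries of $a$, and $\K$ is $\lambda$-tame. For $N\geq M$, formula \eqref{amalgam} defines an extension of $\gtp(a/M)$ to $N$. The value it assigns to an entry of $a$ and a point $y\in N$ depends only on their types over $M$. These extensions therefore form an $M$-invariant global type.

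\emph{Stability in $2^\tau$.} Let $x\notin M$. For each $\gamma$ in the range of $d(x,\cdot)$ on $M$, choose $m_\gamma\in M$ with $d(x,m_\gamma)=\gamma$. Then for all $m\in M$,
\[
d(x,m)=\sup_\gamma\min\{\gamma,d(m_\gamma,m)\},
\]
since each term is at most $d(x,m)$, with equality for $\gamma=d(x,m)$. So the partial map $\gamma\mapsto m_\gamma$ determines $\gtp(x/M)$. When $\nr{M}=2^\tau$, there are $2^\tau$ such maps.

\emph{Instability below $2^\tau$.} Let $\lambda\leq\mu<2^\tau$, and let $\sigma$ be the least cardinal with $2^\sigma>\mu$. Then $\sigma\leq\tau$ and $2^{<\sigma}\leq\mu$. Make ${}^\sigma2$ a space by letting $d(x,y)$, for $x\neq y$, be the first coordinate at which they differ. The eventually zero sequences form a subspace $M$ of size at most $\mu$. If $d(x,y)=\gamma<\sigma$ and $m\in M$ extends $x\rs(\gamma+1)$, then $d(x,m)>\gamma=d(y,m)$. So there are at least $2^\sigma>\mu$ types over $M$, and hence over any extension of $M$ of size $\mu$.
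\end{proof}

Combining the upper and lower bounds, we obtain:

\begin{corollary}
In the extension of Theorem \ref{main}, the following hold for every infinite $\lambda$.
\begin{enumerate}
\item Among the stable $\lambda$-tame AECs with a monster model, $\ls=\lambda$ and invariant extensions at $\lambda$, the largest first stability cardinal is exactly $\beth_2(\lambda)$.
\item Every $\lambda$-tame AEC with a monster model, $\ls\leq\lambda$ and a stable independence relation is stable in $\beth_2(\lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) follows from Theorem \ref{main}(3) and Proposition \ref{example}. Item (2) follows from Theorem \ref{main}(3) and Remark \ref{indrmk}.
\end{proof}

Leung's classes exist in every model of ZFC. In contrast, if our large cardinal assumption is consistent, then ZFC cannot prove that his lower bounds are attained by tame classes with a monster model and almost invariant extensions. The proof of Theorem \ref{order} applies the extension hypothesis only to the limit types $p_z$. We do not know whether stability and tameness can replace it there.

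\begin{question}
Is it consistent that every stable $\ls$-tame AEC with a monster model is stable in $\beth_3(\ls)$?
\end{question}

\end{document}
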